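\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{The mean field limit for nearly parallel vortex filaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the time dependent mean field equation for the Klein--Majda--Damodaran system of vortex filaments, with no regularization of the logarithmic interaction. The filaments have the Brownian roughness of the ensembles of Lions and Majda \cite{LM}, who obtained the limit at equilibrium. For independent initial filaments, and as long as the limiting velocity is Lipschitz, the relative entropy is bounded uniformly in $N$ and each filament follows its mean field trajectory with mean error $O(\sqrt{\log N/N})$. For arbitrary times, all limit points are weak solutions. We also construct local regular solutions of the limit equation and global weak solutions of the filament system.
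\end{abstract}

\section{Introduction}

Our subject is the limit $N\to\infty$ in the Klein--Majda--Damodaran system
\begin{equation}\label{KMD0}
\partial_tZ_j=J\Big(\partial_\sigma^2Z_j+\frac1N\sum_{k\ne j}\frac{Z_j-Z_k}{|Z_j-Z_k|^2}\Big),\qquad 1\le j\le N .
\end{equation}
Here $Z_j(t,\sigma)\in\R^2$ is the horizontal position of the $j$-th filament at height $\sigma\in\T=\R/2\pi\mathbb Z$, and $J$ is the rotation by $\pi/2$. Fix $\lambda>0$ and pass to the rotating frame $X_j=e^{-\lambda tJ}Z_j$. With $A=\lambda-\partial_\sigma^2$ and $V(x)=-\log|x|$, the system becomes
\begin{equation}\label{KMD}
\partial_tX_j=-J\Big(AX_j+\frac1N\sum_{k\ne j}\nabla V(X_j-X_k)\Big).
\end{equation}
If the filaments are nearly independent, a typical one should solve
\begin{equation}\label{MF}
\partial_tX=-J\big(AX+\nabla\phi_t(X,\sigma)\big),\qquad
\phi_t(\cdot,\sigma)=V\star\rho_t(\cdot,\sigma),\qquad \rho_t(\cdot,\sigma)=\mathrm{Law}\,X(t,\sigma).
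\end{equation}
We write $f_t$ for the law of the curve $X(t)$ and $F_N(t)$ for the joint law of $X_1(t),\dots,X_N(t)$. The mean field problem is to show that $F_N(t)$ stays close to $f_t^{\otimes N}$.

System \eqref{KMD0} was obtained in \cite{KMD} as a model for thin, almost vertical vortex tubes in a three dimensional fluid. It has also been derived from the Gross--Pitaevskii equation \cite{JS}. Its Cauchy problem is studied in \cite{LM,KPV}, and solutions in which filaments collide are constructed in \cite{BFM}. Lions and Majda \cite{LM} built the Gibbs ensembles of \eqref{KMD0}, under which the filaments are Brownian loops, and proved their mean field limit. Theirs is an equilibrium theorem. As far as we know, its dynamical counterpart has remained open. Dynamical mean field limits for filaments were proved by Bessaih, Coghi and Flandoli \cite{BCF1,BCF2} for a different model, in which the interaction is smooth or mollified.

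Straight filaments are point vortices, and in that case the limit is well understood, by compactness \cite{Sch}, relative entropy \cite{JW} and modulated energy \cite{Ser,BJW}. These methods use a cancellation: the kernel $\nabla V(x-y)$ appears multiplied by the increment $u(x)-u(y)$ of a regular vector field. For curved filaments this cancellation is lost, since two filaments through the same point have unrelated self-induced velocities. The same obstruction occurs for Newtonian particles. Indeed, steady solutions of \eqref{KMD0} are orbits of the planar gravitational $N$-body problem, with $\sigma$ as time. For particles it was overcome only recently, by Duerinckx and Jabin \cite{DJ} in the plane, following \cite{BDJ}, and by He and Lin \cite{HL} in space for short times. Those works concern a finite dimensional phase space. In \eqref{KMD} each particle solves a Schr\"odinger equation. Moreover $X_j-X_k$ maps the two variables $(t,\sigma)$ to the plane, so one cannot expect collisions to be exceptional.

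We prove the dynamical limit for filaments with the roughness considered in \cite{LM}. Normalize $d\sigma$ to have mass one, and let $\cH=L^2(\T;\R^2)$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Fix any $\beta>0$ and let $\Gamma$ be the centered Gaussian measure on $\cH$ with covariance $(\beta A)^{-1}$. The relative entropy is $\Ent(F|\mu)=\int\log\frac{dF}{d\mu}\,dF$; it is \emph{not} divided by $N$. Our hypotheses are the following.
\begin{itemize}
\item (\textbf{H1}): $f_0=e^{\Psi}\Gamma$ is a probability measure, where $\Psi:\cH\to\R$ is differentiable, $\|\nabla\Psi\|\le M$ and $\nabla\Psi$ is $M$-Lipschitz.
\item (\textbf{H2}): $N\ge2$ and $\Ent(F_N(0)|\Gamma^{\otimes N})<\infty$.
\end{itemize}
For instance, (\textbf{H1}) holds for the law of $c+B$, where $c$ is any random curve bounded in $H^2(\T)$ and $B$ is independent of $c$ with law $\Gamma$. This follows from the Cameron--Martin formula $e^{\Psi(X)}=\E\exp(\beta\langle Ac,X\rangle-\frac\beta2\langle Ac,c\rangle)$. Thus the data may be far from equilibrium, and for large $\beta$ the rough part is as small as one wishes. Regular, weak and entropy solutions are defined in Section 2.

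\begin{thm}\label{thmMF}
Assume (\textbf{H1}). Then \eqref{MF} has a unique regular solution with initial law $f_0$ on a maximal interval $[0,T_*)$, where $0<T_*\le\infty$. If $T_*<\infty$, then $\sup_{t<T_*}\|\nabla^2\phi_t\|_{L^\infty}=\infty$.
\end{thm}

\begin{thm}\label{thmmain}
Assume (\textbf{H1})--(\textbf{H2}), let $T<T_*$, and put $h_N=\Ent(F_N(0)|f_0^{\otimes N})$. There is a constant $C$, independent of $N$, such that every entropy solution of \eqref{KMD} satisfies
\begin{equation}\label{mainent}
\sup_{t\le T}\Ent\big(F_N(t)\,\big|\,f_t^{\otimes N}\big)\le C(1+h_N).
\end{equation}
Let $\overline X_j$ solve the first equation in \eqref{MF}, with the potential $\phi$ of Theorem \ref{thmMF} and initial value $X_j(0)$. If $h_N\le N$, then for every $j$
\begin{equation}\label{maintraj}
\E\sup_{t\le T}\|X_j(t)-\overline X_j(t)\|\le C\Big(\frac{h_N+\log N}{N}\Big)^{1/2}.
\end{equation}
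\end{thm}

In particular, if $h_N=0$ and $F_N(t)$ is symmetric, Pinsker's inequality shows that the law of $k$ filaments is within $C\sqrt{k/N}$ of $f_t^{\otimes k}$ in total variation. The limit equation is also identified with no restriction on time.

\begin{thm}\label{thmweak}
Consider entropy solutions of \eqref{KMD} with $\Ent(F_N(0)|\Gamma^{\otimes N})=O(N)$. The empirical measures $\frac1N\sum_j\delta_{X_j}$ on $C([0,\infty);H^{-3}(\T))$ form a tight sequence of random measures. Each limit in distribution is almost surely the law of a weak solution of \eqref{MF}.
\end{thm}

We do not know whether $T_*$ can be finite, nor whether weak solutions are unique. Our constants depend on $\beta$, so filaments with no rough part are not covered.

Section 2 contains the definitions, an outline of the argument and the Gaussian estimates. Theorem \ref{thmMF} is proved in Section 3. In Section 4 we construct entropy solutions and prove Theorem \ref{thmweak}. Section 5 contains the functional inequalities and the proof of Theorem \ref{thmmain}.

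\section{Preliminaries}

Throughout, constants may depend on $\beta$ and $\lambda$. For a field $g(x,\sigma)$ and a curve $X$, we write $g(X)$ for the function $\sigma\mapsto g(X(\sigma),\sigma)$.

\subsection{The equation for the filaments}

The interaction energy is
\[
\cV_N=\frac1{2N}\sum_{j\ne k}v(X_j,X_k),\qquad v(X,Y)=\int_\T V(X-Y)\,d\sigma .
\]

\begin{defn}
An entropy solution of \eqref{KMD} is a random element of $C([0,\infty);H^{-3})^N$ such that $\Ent(F_N(t)|\Gamma^{\otimes N})$ is locally bounded in $t$, equation \eqref{KMD} holds almost surely in distributions, and for all $t\geq0$
\begin{equation}\label{free}
\Ent(F_N(t)|\Gamma^{\otimes N})+\beta\,\E\,\cV_N(t)\le \Ent(F_N(0)|\Gamma^{\otimes N})+\beta\,\E\,\cV_N(0).
\end{equation}
\end{defn}

By Lemma \ref{trunc} below, the entropy bound makes the energy and the forces integrable, so the definition is meaningful. It does not exclude collisions. The next theorem is proved in Section 4.

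\begin{thm}\label{thmN}
Under (\textbf{H2}) there is an entropy solution of \eqref{KMD} with initial law $F_N(0)$.
\end{thm}

\subsection{The limit equation}

A \emph{weak solution} of \eqref{MF} is a random element $X$ of $C([0,\infty);H^{-3})$ which lies in $\cH$ for almost every $t$, satisfies $\E\int_0^T\!\int_\T|X-Y|^{-1}d\sigma dt<\infty$ for all $T$, where $Y$ is an independent copy, and solves \eqref{MF} in distributions. Set
\[
\cL(\rho)=\|\nabla^2V\star\rho\|_{L^\infty(\R^2\times\T)} .
\]
Since $\Delta V=-2\pi\delta_0$, we have $\|\rho\|_\infty\le\cL(\rho)$. For probability densities we also have $\|\nabla V\star\rho\|_\infty\le C\|\rho\|_\infty^{1/2}$.

\begin{defn}
A regular solution of \eqref{MF} on $[0,T]$ is a square integrable random element of $C([0,T];\cH)$ which satisfies \eqref{MF} in Duhamel form, with $\sup_{t\le T}\cL(\rho_t)<\infty$.
\end{defn}

We use three classical estimates. The Gagliardo--Nirenberg and Calder\'on--Zygmund inequalities on $\R^2$ give
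\begin{equation}\label{GN}
\|\nabla^2V\star g\|_4\le C\|g\|_4,\qquad \|g\|_\infty+\|\nabla^2V\star g\|_\infty\le C\|g\|_4^{1/2}\|\nabla g\|_4^{1/2}.
\end{equation}
Loeper's inequality \cite{Loe} states that, for probability densities on $\R^2$,
\begin{equation}\label{Loeper}
\|\nabla V\star(\rho-\rho')\|_2\le C\max(\|\rho\|_\infty,\|\rho'\|_\infty)^{1/2}\,W_2(\rho,\rho').
\end{equation}
Zygmund's inequality \cite{Zyg} states that
\begin{equation}\label{Zyg}
\|e^{-tJA}u\|_{L^4([0,T]\times\T)}\le C(T)\|u\|.
\end{equation}
Put $S_t=L^\infty(0,t;\cH)\cap L^4([0,t]\times\T)$. Suppose that $\dot u=-JAu+Q(s)u+F$, where the operators $Q(s)$ have norm at most $L$ on $\cH$. Gr\"onwall's lemma, Duhamel's formula and \eqref{Zyg} give, for $0\le t_0\le t\le T$,
\begin{equation}\label{Str}
\|u\|_{S_t}\le C(L,T)\big(\|u(t_0)\|+\|F\|_{L^2([0,t]\times\T)}\big).
\end{equation}

\subsection{Outline of the method}

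\textbf{The modulated free energy}. Given a law $f$ on $\cH$ and a function $h(X,Y)$, let $h_1(X)=\int h(X,\cdot)\,df$, $h_2(Y)=\int h(\cdot,Y)\,df$ and $\bar h=\iint h\,df df$. Define
\begin{equation}\label{Udef}
\cU_f[h]=\frac1N\sum_{j\ne k}h(X_j,X_k)-\sum_j\big(h_1(X_j)+h_2(X_j)\big)+N\bar h .
\end{equation}
Then $N^{-1}\cU_f[v]$ is the modulated energy of \cite{Ser}, averaged over the height. Its time derivative contains the velocities $JAX_j$, which are only distributions. We therefore work with the modulated free energy of Bresch, Jabin and Wang \cite{BJW},
\[
\cF=\Ent(F_N|f^{\otimes N})+\frac\beta2\,\E\,\cU_f[v].
\]
Write $f_t=\exp(\Theta_t-\beta\int\phi_t(X)\,d\sigma)\Gamma$ and $a_t=\nabla\Theta_t$. Formally, all terms containing $A$ cancel, and
\[
\frac{d\cF}{dt}\le-\E\,\cU_{f_t}[K_t],\qquad K_t(X,Y)=-\int_\T a_t(X)\cdot J\nabla V(X-Y)\,d\sigma .
\]

\textbf{The weighted inequality}. The weight $a_t(X)\in\cH$ depends on the whole curve. Hence $a_t(X)-a_t(Y)$ need not vanish where $X$ meets $Y$, and commutator estimates do not apply. We use instead that a Brownian curve spends little height near any given curve. This makes $K_t(X,\cdot)$ exponentially integrable as soon as $a_t(X)\in L^2$, which is the scaling critical case. It leads to the bound $\E|\cU_{f_t}[K_t]|\le C(1+\Ent(F_N|f_t^{\otimes N}))$.

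\textbf{The bound on the weight}. Along characteristics $a_t$ solves a Schr\"odinger equation forced by $\nabla\partial_t\phi$, and $\nabla\partial_t\phi$ is a singular integral of a conditional average of $a_t$. We close this loop in $W^{1,4}(\R^2)$ by means of \eqref{Zyg}.

\subsection{Gaussian estimates}

Let $\|Z\|_{\exp,\mu}=\inf\{c>0:\int e^{|Z|/c}d\mu\le2\}$. The variational formula for the entropy gives
\begin{equation}\label{DV}
\int|Z|\,dF\le\|Z\|_{\exp,\mu}\big(1+\Ent(F|\mu)\big).
\end{equation}
By the Cauchy--Schwarz and Jensen inequalities,
\begin{equation}\label{change}
\|Z\|_{\exp,f}\le C(R)\|Z\|_{\exp,\Gamma}\qquad\text{if }\|df/d\Gamma\|_{L^2(\Gamma)}\le R .
\end{equation}
The following lemma is proved by the moment method of Khas'minskii \cite{Kha}.

\begin{lem}\label{occ}
Let $x:\T\to\R^2$ be measurable and $0\le w\in L^2(\T)$. As functions of $Y$,
\[
\Big\|\int_\T\frac{w\,d\sigma}{|Y-x|}\Big\|_{\exp,\Gamma}\le C\|w\|_{L^2},\qquad
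\Big\|\int_\T\frac{d\sigma}{|Y-x|^{3/2}}\Big\|_{\exp,\Gamma}\le C .
\]
\end{lem}

\begin{proof}
It is enough to integrate over $[0,\pi]$. Let $0\le\sigma_1<\dots<\sigma_m\le\pi$ and $d_i=\sigma_i-\sigma_{i-1}$. The two components of $Y$ are independent and equally distributed. Conditionally on $Y(\sigma_1),\dots,Y(\sigma_{i-1})$, the vector $Y(\sigma_i)$ is therefore an isotropic Gaussian. Its variance is at least $g(\sigma_i)^2/(\beta\langle Ag,g\rangle)$ for any $g\in H^1$ vanishing at the earlier points. A tent function of half width $d_i$ gives the lower bound $cd_i$.

A planar isotropic Gaussian $G$ of variance $s$ satisfies $\E|G|^{-q}\le C_qs^{-q/2}$ for $0<q<2$, whatever its mean. Successive conditioning yields
\[
\int\Big(\int_0^\pi\frac{w\,d\sigma}{|Y-x|^q}\Big)^md\Gamma\le m!\,C^m\int_{\sigma_1<\dots<\sigma_m}\prod_{i=1}^mw(\sigma_i)\prod_{i=2}^md_i^{-q/2}.
\]
For $q=3/2$ and $w=1$ the last integral is at most $C^m$. For $q=1$ it is at most $\|(wI)^{m-1}w\|_{L^1}$, where $I$ is convolution with $|\sigma|^{-1/2}$. The Hardy--Littlewood--Sobolev inequality gives $I:L^{4/3}\to L^4$, and multiplication by $w$ maps $L^4$ to $L^{4/3}$ with norm at most $\|w\|_{L^2}$. So the integral is at most $C^m\|w\|_{L^2}^m$. Summing the exponential series ends the proof.
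\end{proof}

Let $P_n$ be the projection onto the space $E_n\subset\cH$ of trigonometric polynomials of degree at most $n$. Since $\int\|(1-P_n)Y\|^2d\Gamma\le C/n$ and $\Gamma$ is Gaussian,
\begin{equation}\label{tail}
\big\|\,\|(1-P_n)Y\|\,\big\|_{\exp,\Gamma}\le Cn^{-1/2},\qquad \big\|\,\|Y\|^2\big\|_{\exp,\Gamma}\le C.
\end{equation}
Put $V^\varepsilon=-\frac12\log(\varepsilon^2+|x|^2)=V\star\chi_\varepsilon$, where $\chi_\varepsilon=\pi^{-1}\varepsilon^2(\varepsilon^2+|x|^2)^{-2}$ is a probability density. Then $|\nabla V^\varepsilon|\le\min(|x|^{-1},\varepsilon^{-1})$, $|\nabla^2V^\varepsilon|\le\varepsilon^{-2}$, and
\begin{equation}\label{Veps}
0\le V-V^\varepsilon\le\frac\varepsilon{|x|},\qquad|\nabla V-\nabla V^\varepsilon|\le\min\Big(\frac1{|x|},\frac{\varepsilon^{1/2}}{|x|^{3/2}}\Big).
\end{equation}
We set $\varepsilon_n=n^{-1/8}$, $V_n=V^{\varepsilon_n}$, and
\[
v_n(X,Y)=\int_\T V_n(P_nX-P_nY)\,d\sigma,\qquad e_n(X,Y)=|\nabla V(X-Y)-\nabla V_n(P_nX-P_nY)| .
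\]

\begin{lem}\label{trunc}
Let $F$ be a law on $\cH^2$ with $h=\Ent(F|\Gamma^{\otimes2})<\infty$.
\begin{itemize}
\item[i.] $\int\big(|v-v_n|+\int_\T e_n\,d\sigma\big)dF\le C\varepsilon_n^{1/2}(1+h)$, and $\int|v|\,dF\le\tau h+C(\tau)$ for every $\tau>0$.
\item[ii.] Let $w_n:\cH\to\cH$ be measurable with $\|w_n\|\le1$, and let $Z_n=\int_\T|w_n(X)|\,e_n(X,Y)\,d\sigma$. Then $\int Z_n\,dF\le C(1+h)$ and $\int Z_n\,dF\to0$.
\end{itemize}
\end{lem}

\begin{proof}
We have $e_n\le|\nabla V-\nabla V_n|(X-Y)+\varepsilon_n^{-2}|(1-P_n)(X-Y)|$, and likewise for the potentials with the factor $\varepsilon_n^{-1}$. Also $|V(x)|\le\tau(|x|^{-1}+|x|)+C(\tau)$. Part i follows from Lemma \ref{occ}, \eqref{tail}, \eqref{Veps} and \eqref{DV}.

Integrating first in $Y$, the same bounds give $\|Z_n\|_{\exp,\Gamma^{\otimes2}}\le C_1$ and $\int Z_n\,d\Gamma^{\otimes2}\le C\varepsilon_n^{1/2}$. Write $F=\varphi\,\Gamma^{\otimes2}$. On $\{\varphi>R\}$ use $\varphi z\le\varphi\log\varphi+e^z$ with $z=Z_n/(2C_1)$. This gives
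\[
\int Z_n\,dF\le CR\varepsilon_n^{1/2}+C\int_{\varphi>R}\varphi\log\varphi\,d\Gamma^{\otimes2}+CR^{-1/2}.
\]
Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\section{Regular solutions of the mean field equation}

\subsection{A priori estimates}

Let $\Gamma_n$ and $\Gamma_n^\perp$ be the images of $\Gamma$ under $P_n$ and $1-P_n$. Consider a law $f=e^\psi\Gamma_n$ on $E_n$ with $\psi$ Lipschitz. For a function $\varphi$ on $E_n$, let $[\varphi](\cdot,\sigma)$ be the density of the image of $\varphi f$ under $X\mapsto X(\sigma)$. Thus $\rho=[1]$. Let $e\in\R^2$ be a unit vector, seen as a constant curve. H\"older's inequality and integration by parts along $e$ give
\begin{equation}\label{bracket}
|[\varphi]|^4\le\rho^3[|\varphi|^4],\qquad\partial_e[\varphi]=[\partial_e\varphi+s_e\varphi],\qquad s_e=\langle\nabla\psi(X)-\beta\lambda X,e\rangle .
\end{equation}

\begin{lem}\label{loglip}
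Let $X$ have law $e^\psi\Gamma_n$ with $\|\nabla\psi\|\le R$. With $C=C(R)$, we have $e^{\psi(X)}\le Ce^{R\|X\|}$ and
\[
\cL(\rho)+\sup_\sigma\|\nabla\rho(\cdot,\sigma)\|_4\le C,\qquad\E|X(\sigma)-X(\sigma')|^2\le C|\sigma-\sigma'| .
\]
If $X'$ is another such variable, possibly with another $n$, then $\cL(\rho-\rho')\le C(\E\|X-X'\|)^{\kappa}$ for an absolute constant $\kappa>0$.
\end{lem}

\begin{proof}
The normalization and $|\psi(X)-\psi(0)|\le R\|X\|$ imply $|\psi(0)|\le C$. This bounds $e^\psi$, and the bound on increments follows by Cauchy--Schwarz. By \eqref{bracket}, $\int|\partial_e\rho|^4\rho^{-3}dx\le\E|s_e|^4\le C$. So $\rho^{1/4}$ is bounded in $W^{1,4}\subset L^\infty$, and $\nabla\rho$ is bounded in $L^4$. Now \eqref{GN} bounds $\cL(\rho)$.

The function $\omega(\sigma)=W_1(\rho(\cdot,\sigma),\rho'(\cdot,\sigma))$ is $\frac12$-H\"older, with mean at most $d=\E\|X-X'\|\le C$. Hence $\omega\le Cd^{1/3}$. Mollifying $g=(\rho-\rho')(\cdot,\sigma)$ at scale $r$ gives $\|g\|_\infty\le C(r^{1/2}+r^{-3}\omega)$, so that $\|g\|_\infty\le C\omega^{1/7}$. Since $\|g\|_1\le2$, the last claim follows from \eqref{GN}.
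\end{proof}

Fix $X(0)$ with law $f_0$. We approximate \eqref{MF} by the equation on $E_n$
\begin{equation}\label{Gal}
\dot X^n=b_t(X^n),\qquad b_t(X)=-J\big(AX+\nabla\Phi_t(X)\big),\qquad X^n(0)=P_nX(0).
\end{equation}
Here $f_t^n$ is the law of $X^n(t)$, its one point densities are $\rho_t^n$, and
\[
\Phi_t(X)=\int v_n(X,Y)f^n_t(dY)=\int_\T\phi^n_t(X)\,d\sigma,\qquad\phi_t^n=V_n\star\rho_t^n .
\]
This is a finite dimensional Vlasov equation whose force kernel has bounded derivatives of all orders, so it has a global solution \cite{Dob}.

We have $f_0^n=e^{\Psi_n}\Gamma_n$, where $e^{\Psi_n(X)}=\int e^{\Psi(X+Y)}\Gamma_n^\perp(dY)$. The gradient of $\Psi_n$ is bounded and Lipschitz with constants $C(M)$. The flow of $b_t$ preserves Lebesgue measure, and its Hamiltonian $\frac12\langle AX,X\rangle+\Phi_t$ changes at the rate $\partial_t\Phi_t$. Therefore
\begin{equation}\label{Theta}
f_t^n=e^{\Theta_t-\beta\Phi_t}\Gamma_n,\qquad\partial_t\Theta+\langle b,\nabla\Theta\rangle=\beta\,\partial_t\Phi,\qquad\Theta_0=\Psi_n+\beta\Phi_0 .
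\end{equation}
For fixed $n$, the function $\Theta$ is $C^1$, and $a_t=\nabla\Theta_t$ is bounded and Lipschitz, locally uniformly in time. The Lebesgue density $p$ of $f_t^n$ satisfies $\beta bp=J\nabla p-Jap$, and $\dv(J\nabla p)=0$. Hence
\begin{equation}\label{current}
\partial_tf^n=\beta^{-1}\dv(Ja\,f^n).
\end{equation}
Note that $A$ does not appear in \eqref{current}.

\begin{prop}\label{apriori}
Let $T'\le T$, and suppose that $\cL(\rho_t^n)\le L$ on $[0,T']$. Then
\[
\sup_{t\le T'}\sup_{X\in E_n}\big(\|\nabla\Theta_t(X)\|+\|\nabla\Phi_t(X)\|\big)\le C(L,M,T).
\]
\end{prop}

\begin{proof}
We drop the index $n$ and write $X_t$ for the solution of \eqref{Gal}. The hypothesis gives $\|\nabla\Phi\|\le C$ and $\|\nabla^2\Phi\|_{\rm op}\le L$. In particular $\|X_t\|\le\|X_0\|+C$. Set
\[
G=\nabla\partial_t\phi,\qquad y_0(t)=\|G_t\|_{L^4(\R^2\times\T)},\qquad y_1(t)=\|\nabla G_t\|_{L^4(\R^2\times\T)} .
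\]
For fixed $n$ these norms are bounded on $[0,T']$. By \eqref{current}, $\partial_t\rho=\beta^{-1}\dv[Ja(\sigma)]$. So \eqref{GN} and \eqref{bracket} give, with $e$ running over a basis of $\R^2$,
\begin{equation}\label{y01}
y_0^4\le C\,\E\int_\T|a|^4d\sigma,\qquad y_1^4\le C\sum_e\E\int_\T\big(|\partial_ea|^4+|s_e|^4|a|^4\big)d\sigma .
\end{equation}
Here and below $a$, $\partial_ea$ and $s_e$ are evaluated at $(t,X_t)$, and $|s_e|\le C(1+\|a\|+\|X_0\|)$.

We use two elementary facts. First, any field $g$ satisfies $\E\int|g_t(X_t)|^4d\sigma\le L\|g_t\|_4^4$. By Minkowski's inequality, for $i=0,1$,
\begin{equation}\label{Mink}
\big(\E\|\nabla^iG(X)\|^4_{L^2([0,t]\times\T)}\big)^{1/4}\le C\|y_i\|_{L^2(0,t)} .
\end{equation}
Second, for a bounded function $y$,
\begin{equation}\label{Gron}
\|y\|_{L^4(0,t)}\le R+C\|y\|_{L^2(0,t)}\ \text{ for all }t\le T'\quad\Longrightarrow\quad\|y\|_{L^4(0,T')}\le C'R .
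\end{equation}
This follows by induction over intervals of length $\tau$ with $C\tau^{1/4}\le\frac12$.

\textbf{Step 1. The weight in $L^4$}. Differentiating \eqref{Theta} gives, along characteristics,
\[
\dot a=-(Db)^*a+\beta P_nG(X),\qquad(Db)^*=JA+\nabla^2\Phi\,J .
\]
By \eqref{Str},
\begin{equation}\label{aS}
\|a\|_{S_t}\le C+C\|G(X)\|_{L^2([0,t]\times\T)}.
\end{equation}
Together with \eqref{y01} and \eqref{Mink}, this gives $\|y_0\|_{L^4(0,t)}\le C+C\|y_0\|_{L^2(0,t)}$. From \eqref{Gron} we obtain
\begin{equation}\label{step1}
\|y_0\|_{L^4(0,T')}+\E\|a\|_{S_{T'}}^4+\E\sup_{t\le T'}|s_e|^4\le C .
\end{equation}
Since $\partial_e\rho=[s_e]$, it follows from \eqref{GN} that $\|\nabla^3\phi_t\|_{L^4(\R^2\times\T)}\le C$.

\textbf{Step 2. Second derivatives}. Let $\Lambda$ be the supremum of $1+\|a\|_{S_{T'}}$ over all characteristics. It is finite for fixed $n$. For almost every initial point, $B_t=\nabla^2\Theta_t(X_t)$ exists for all $t$, because $\Theta_t(X_t)-\Theta_0(X_0)$ is smooth in $X_0$. Differentiating \eqref{Theta} twice gives
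\[
\dot B=-B\,Db-(Db)^*B+P_nmP_n ,
\]
where $m(t,\sigma)$ is a matrix with $|m|\le C(|\nabla G(X)|+|\nabla^3\phi(X)|\,|a|)$.

Let $\eta,\zeta$ solve $\dot u=Db\,u$ with unit values prescribed at time $t$. They are bounded in $S_t$ by \eqref{Str}, and $\frac d{ds}\langle B\eta,\zeta\rangle=\int_\T m\eta\cdot\zeta\,d\sigma$. H\"older's inequality gives
\[
\|B_t\|_{\rm op}\le C+C\|m\|_{L^2([0,t]\times\T)}.
\]
Next, $u=\partial_ea=Be$ solves $\dot u=-(Db)^*u-B\,Db\,e+P_n(me)$. Since $e$ is constant, $\|Db\,e\|\le\lambda+L$. Applying \eqref{Str} again,
\[
\|\partial_ea\|_{S_t}\le C+C\|\nabla G(X)\|_{L^2([0,t]\times\T)}+C\Lambda\|\nabla^3\phi(X)\|_{L^4([0,t]\times\T)} .
\]
Insert this in \eqref{y01} and use Step 1 and \eqref{Mink}. We get $\|y_1\|_{L^4(0,t)}\le C\Lambda+C\|y_1\|_{L^2(0,t)}$. Hence $\|y_1\|_{L^4(0,T')}\le C\Lambda$.

\textbf{Step 3. The uniform bound}. Apply \eqref{GN} to $G_t(\cdot,\sigma)$. By \eqref{aS}, along every characteristic,
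\[
\|a\|_{S_{T'}}\le C+C\big\|\sup_x|G|\big\|_{L^4([0,T']\times\T)}\le C+C\|y_0\|_{L^4}^{1/2}\|y_1\|_{L^4}^{1/2}\le C\Lambda^{1/2}.
\]
Thus $\Lambda\le C\Lambda^{1/2}$, and $\Lambda\le C$.
\end{proof}

Under the hypothesis of Proposition \ref{apriori}, Lemma \ref{loglip} therefore applies to $f_t^n$, uniformly in $n$.

\subsection{Existence and uniqueness}

\begin{lem}\label{stab}
Let $\widetilde X$ be either $X^m$ with $m\ge n$, or a regular solution starting from $X(0)$. If $\cL(\rho^n_t)\le L$ and $\cL(\widetilde\rho_t)\le L$ on $[0,T]$, then
\[
\E\sup_{t\le T}\|X^n-\widetilde X\|^2\le C(L,M,T)\,n^{-1/4}.
\]
Two regular solutions starting from $X(0)$ coincide.
\end{lem}

\begin{proof}
Let $X,X'$ be random curves whose one point densities satisfy $\cL\le L$. The Lipschitz bound and \eqref{Loeper}, used at each height, give
\begin{equation}\label{lipforce}
\E\|(\nabla V\star\rho)(X)-(\nabla V\star\rho')(X')\|^2\le C\,\E\|X-X'\|^2 .
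\end{equation}
Since $e^{-tJA}$ is unitary, uniqueness follows from Gr\"onwall's lemma.

Replacing $V$ by $V_n$ or $V_m$ changes the fields by at most $CL\varepsilon_n$. It remains to estimate the effect of the projections, which is at most $\|(1-P_n)u\|$ with $u=\nabla\phi^n(X^n)$. By Lemma \ref{loglip} and \eqref{Loeper}, $\E|u(\sigma)-u(\sigma')|^2\le C|\sigma-\sigma'|$. Hence $\E\|u\|_{H^{1/4}}^2\le C$ and $\E\|(1-P_n)u\|^2\le Cn^{-1/2}$. Finally $\E\|(1-P_n)X(0)\|^2\le C/n$. We conclude by \eqref{lipforce} and Gr\"onwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMF}]
\textbf{Step 1. Local existence}. Put $\ell_n(t)=\cL(\rho_t^n)$. By Lemma \ref{loglip}, each $\ell_n$ is continuous, and $\ell_n(0)\le L_0=L_0(M)$. Given $L>L_0$ and $T>0$, let $\tau_n$ be the largest time in $[0,T]$ up to which $\ell_n\le L$. For $s,t\le\tau_n$,
\[
\E\|X^n(t)-X^n(s)\|\le\E\|(e^{-(t-s)JA}-1)X^n(s)\|+C|t-s| .
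\]
By Proposition \ref{apriori} and Lemma \ref{loglip}, the density of $f_s^n$ is bounded in $L^2(\Gamma_n)$. So the right side tends to zero with $|t-s|$, uniformly in $n$. By the last part of Lemma \ref{loglip}, the $\ell_n$ have a common modulus of continuity on the intervals $[0,\tau_n]$.

If $\tau_n<T$, then $\ell_n(\tau_n)=L$. Hence $T_0=\inf_n\tau_n>0$. By Lemma \ref{stab}, $X^n$ is a Cauchy sequence on $[0,T_0]$. Its limit satisfies $\cL(\rho_t)\le L$, and the estimates in the proof of that lemma allow us to pass to the limit in Duhamel's formula. We obtain a regular solution, which is unique. Let $[0,T_*)$ be its maximal interval of existence.

\textbf{Step 2. Continuation}. Let $T'\le T_*$ be finite, and suppose that $\cL(\rho_t)\le L-1$ on $[0,T')$, where $L>L_0$. Define $\tau_n$ as above with $T=T'+1$. We claim that
\begin{equation}\label{taun}
\liminf_n\tau_n>T'.
\end{equation}
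Otherwise $\tau_n\to\tau\in(0,T']$ along a subsequence. For $t<\tau$, Lemma \ref{stab} gives $X^n(t)\to X(t)$. By Lemma \ref{loglip}, $\rho_t^n$ is a Cauchy sequence for the norm $\cL$. So $\ell_n(t)\to\cL(\rho_t)\le L-1$. For $t$ close to $\tau$, this contradicts $\ell_n(\tau_n)=L$ and the common modulus of continuity.

By \eqref{taun} and Lemma \ref{stab}, the solution extends beyond $T'$. This proves the blow up criterion.
\end{proof}

From now on we identify $f_t^n$ with the law $f_t^n\otimes\Gamma_n^\perp$ on $\cH$, and we extend $\Theta,\Phi,a$ to $\cH$ by composing with $P_n$. Combining \eqref{taun} with Proposition \ref{apriori} and Lemmas \ref{loglip} and \ref{stab}, we obtain the following.

\begin{cor}\label{approx}
Let $T<T_*$. There is $R$ such that, for all large $n$ and all $t\le T$,
\[
\sup_X\|a_t(X)\|+\|df_t^n/d\Gamma\|_{L^2(\Gamma)}\le R .
\]
Moreover $f_t^n\to f_t$ weakly, and consequently $\|df_t/d\Gamma\|_{L^2(\Gamma)}\le R$.
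\end{cor}

\section{Global solutions of the filament system}

\begin{proof}[Proof of Theorem \ref{thmN}]
In this proof constants may depend on $N$ and $F_N(0)$.

\textbf{Step 1. Approximation}. Let
\[
G_j^n=\frac1N\sum_{k\neq j}\nabla V_n(P_nX_j-P_nX_k),\qquad G_j=\frac1N\sum_{k\ne j}\nabla V(X_j-X_k).
\]
Solve $\partial_tX_j=-J(AX_j+P_nG_j^n)$ with initial law $F_N(0)$, and call $F^n(t)$ the law at time $t$. The flow is a Hamiltonian ODE on $E_n^N$ and a rotation of each remaining Fourier mode, as in \cite{Bou}. So it preserves $e^{-\beta\cV_N^n}\Gamma^{\otimes N}$, where $\cV^n_N$ is defined with $v_n$ in place of $v$. Hence $\Ent(F^n(t)|\Gamma^{\otimes N})+\beta\E\cV_N^n(t)$ is constant in time.

By Lemma \ref{trunc}-i, $\beta\E|\cV_N^n|\le\frac12\Ent(F^n|\Gamma^{\otimes N})+C$ for large $n$. The entropy is therefore bounded uniformly in $n$ and $t$. Using \eqref{DV}, \eqref{tail} and Lemma \ref{trunc}-i, we get for $m\le n$ and all times
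\begin{equation}\label{unif}
\E\|X_j\|^2\le C,\qquad\E\|G_j^n-G_j^m\|_{L^1(\T)}+\E|\cV_N^n-\cV_N^m|\le C\varepsilon_m^{1/2}.
\end{equation}

\textbf{Step 2. Passage to the limit}. Since $|G_j^m|\le\varepsilon_m^{-1}$, estimate \eqref{unif} shows that the variables $\|\partial_tX_j\|_{H^{-2}}$ are uniformly integrable in probability and time, on bounded time intervals. By Ascoli's theorem, the laws of the approximations are tight in $C([0,\infty);H^{-3})^N$. Take a limit point. By lower semicontinuity its entropy is bounded, so it satisfies \eqref{unif} with $G_j,\cV_N$ in place of $G^n_j,\cV_N^n$.

For fixed $m$, the function $\cV_N^m$ is continuous on $(H^{-3})^N$ with at most linear growth. Letting $n\to\infty$ and then $m\to\infty$ shows that the mean energies converge. This gives \eqref{free}.

For a trigonometric polynomial $\psi$ and a time $t$, the residual
\[
r_j^m=\langle X_j(t)-X_j(0),\psi\rangle+\int_0^t\langle J(AX_j+G_j^m),\psi\rangle\,ds
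\]
is a continuous function of the trajectory. By \eqref{unif}, $\E\min(1,|r^m_j|)\le C\varepsilon_m^{1/2}$ for the approximations with $n$ large, and hence for the limit. Let $m\to\infty$. Taking countably many $\psi$ and $t$, we obtain \eqref{KMD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmweak}]
Let $F_N^{(2)}(t)$ be the average over $j\ne k$ of the laws of $(X_j(t),X_k(t))$. Convexity and Han's inequality give
\[
\Ent(F_N^{(2)}|\Gamma^{\otimes2})\le\frac2N\Ent(F_N|\Gamma^{\otimes N}).
\]
By Lemma \ref{trunc}-i, $\beta\E|\cV_N|\le\frac12\Ent(F_N|\Gamma^{\otimes N})+CN$. So \eqref{free} bounds $\Ent(F_N^{(2)}(t)|\Gamma^{\otimes 2})$ uniformly in $t$ and $N$. Hence, on average over $j$, we have $\E\|X_j\|^2\le C$ and $\E\|G_j-G_j^m\|_{L^1}\le C\varepsilon_m^{1/2}$. As in the previous proof, the means of the empirical measures $\mu_N$ are tight, and so are the $\mu_N$.

Let $\mu$ be a limit in distribution. Define the residual $r^m(X,\mu)$ as before, with the force $\int\nabla V_m(P_mX-P_mY)\mu(dY)$. The functional $\mu\mapsto\int\min(1,|r^m|)\,d\mu$ is bounded and continuous. Its expectation at $\mu_N$ is at most $C\varepsilon_m^{1/2}$, so the same holds at $\mu$. The time marginals of $\E[\mu\otimes\mu]$ are limits of $F_N^{(2)}(t)$, so they have bounded entropy. Lemma \ref{trunc}-i then gives the integrability of the exact force and allows us to let $m\to\infty$.
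\end{proof}

\section{Propagation of chaos}

Fix $T<T_*$, an entropy solution of \eqref{KMD}, and $n$ large enough for Corollary \ref{approx}. We compare the exact filament system with the truncated mean field solution, through
\[
H_n(t)=\Ent\big(F_N(t)\,\big|\,(f_t^n)^{\otimes N}\big),\qquad\cF_n(t)=H_n(t)+\frac\beta2\,\E\,\cU_{f_t^n}[v_n].
\]
In this section $C$ is independent of $n$ and $N$. The symbol $o(1)$ refers to $n\to\infty$ with $N$ fixed.

\subsection{Evolution of the modulated free energy}

\begin{prop}\label{evol}
Let $K_t(X,Y)=-\langle a_t(X),J\nabla V_n(P_nX-P_nY)\rangle$. Uniformly in $t\le T$,
\[
\cF_n(t)\le\cF_n(0)-\int_0^t\E\,\cU_{f_s^n}[K_s]\,ds+o(1).
\]
\end{prop}

\begin{proof}
\textbf{Step 1}. Let $c(t)=\frac\beta2\iint v_n\,df_t^ndf_t^n$. By \eqref{Udef} and \eqref{Theta}, the terms $\Phi_t(X_j)$ cancel in $\cF_n$:
\[
\cF_n=\Ent(F_N|\Gamma^{\otimes N})+\beta\,\E\,\cV_N^n-\E\Big(\sum_j\Theta_t(X_j)-Nc\Big).
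\]
By \eqref{free} and Lemma \ref{trunc}-i, the sum of the first two terms exceeds its initial value by at most $o(1)$.

\textbf{Step 2}. We identify the averages of $K$ with respect to $f_t^n$, in the notation of \eqref{Udef}. By the definition of $\Phi$, we have $K_1(X)=-\langle a(X),J\nabla\Phi(X)\rangle$. By \eqref{current},
\[
\beta\,\partial_t\Phi(Y)=-\int\langle\nabla V_n(P_nX-P_nY),Ja(X)\rangle f^n(dX)=-K_2(Y).
\]
Since $v_n$ is symmetric, $c'=\beta\int\partial_t\Phi\,df^n=-\bar K$.

\textbf{Step 3}. The curve $t\mapsto P_nX_j(t)$ is absolutely continuous, with derivative
\[
b_t(P_nX_j)-J\big(P_nG_j-\nabla\Phi_t(X_j)\big).
\]
The chain rule, \eqref{Theta} and Step 2 give
\[
\frac d{dt}\Big(\sum_j\Theta_t(X_j)-Nc\Big)=\cU_{f_t^n}[K_t]-\sum_j\langle a_t(X_j),J(G_j-G_j^n)\rangle .
\]
The last sum is bounded by $\frac1N\sum_{j\ne k}\int_\T|a_t(X_j)|\,e_n(X_j,X_k)\,d\sigma$. By Corollary \ref{approx} and Lemma \ref{trunc}-ii, its expectation is bounded on $[0,T]$ uniformly in $n$, and tends to zero for each $t$. Its time integral is therefore $o(1)$.
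\end{proof}

\subsection{Weighted inequalities}

The next lemma is a variant of the large deviation estimate of Jabin and Wang \cite{JW}. The point is that $h$ need not be bounded in either variable.

\begin{lem}\label{ustat}
There is an absolute constant $C$ such that, for all laws $f$ on $\cH$ and $F$ on $\cH^N$,
\[
\int|\cU_f[h]|\,dF\le C\sup_X\|h(X,\cdot)\|_{\exp,f}\,\big(1+\Ent(F|f^{\otimes N})\big).
\]
\end{lem}

\begin{proof}
By \eqref{DV} it suffices to bound $\|\cU_f[h]\|_{\exp,f^{\otimes N}}$. Let $g(X,Y)=h(X,Y)-h_1(X)-h_2(Y)+\bar h$, which has mean zero in each variable. Then
\[
\cU_f[h]=\frac1N\sum_{j\ne k}g(X_j,X_k)-\frac1N\sum_j(h_1+h_2)(X_j)+\bar h .
\]
The quantities $\sup|h_1|$, $\|h_2\|_{\exp,f}$ and $|\bar h|$ are at most $\sup_X\|h(X,\cdot)\|_{\exp,f}$. So we only need to treat the first sum, and we may normalize $\sup_X\|g(X,\cdot)\|_{\exp,f}\le1$.

We decouple in the usual way \cite{dlPG}. The first sum is four times the average, over all subsets $I\subset\{1,\dots,N\}$, of
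\[
\Sigma_I=\sum_{k\notin I}g_I(X_k),\qquad g_I(Y)=\frac1N\sum_{j\in I}g(X_j,Y).
\]
Fix $I$ and condition on $(X_j)_{j\in I}$. Then $\int g_I\,df=0$ and $\|g_I\|_{\exp,f}\le1$. For $|\theta|\le\frac12$,
\[
\int e^{\theta g_I}df\le1+\frac{\theta^2}2\int g_I^2e^{|g_I|/2}df\le1+\theta^2Z^2,\qquad Z=\|g_I\|_{L^4(f)} .
\]
Hence, under $f^{\otimes N}$, we have $\E e^{\theta\Sigma_I}\le\E e^{\theta^2NZ^2}$. Expanding the fourth power gives $\E Z^4\le CN^{-2}$. Changing one $X_j$ changes $Z$ by at most $C/N$. By the bounded differences inequality \cite{McD}, $\mathbb P(\sqrt NZ\ge C+r)\le e^{-cr^2}$. So $\E e^{\theta^2NZ^2}\le2$ for a small absolute $\theta>0$. It follows that $\|\Sigma_I\|_{\exp,f^{\otimes N}}\le C$.
\end{proof}

\begin{lem}\label{funct}
For large $n$ and all $t\le T$,
\begin{equation}\label{f1}
\E\,|\cU_{f_t^n}[K_t]|\le C(1+H_n(t)),
\end{equation}
\begin{equation}\label{f2}
\tfrac12H_n(t)-C\le\cF_n(t)\le C(1+H_n(t)).
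\end{equation}
\end{lem}

\begin{proof}
Write $f=f^n_t$. By \eqref{change} and Corollary \ref{approx}, exponential norms for $f$ are controlled by those for $\Gamma$.

\textbf{Step 1. The weighted term}. We have
\[
|K_t(X,Y)|\le\int_\T\frac{|a_t(X)|}{|Y-P_nX|}\,d\sigma+\varepsilon_n^{-2}\|a_t(X)\|\,\|(1-P_n)Y\| .
\]
The weight does not depend on $Y$ and has norm at most $R$. Lemma \ref{occ} and \eqref{tail} give $\sup_X\|K_t(X,\cdot)\|_{\exp,f}\le C$. Now \eqref{f1} follows from Lemma \ref{ustat}.

\textbf{Step 2. The lower bound}. For $\varepsilon_n\le\eta\le1$, split $v_n=v^\eta+r^\eta$, where $v^\eta(X,Y)=\int V^\eta(P_nX-P_nY)\,d\sigma$. By \eqref{Veps},
\[
0\le r^\eta(X,Y)\le\eta\int_\T\frac{d\sigma}{|Y-P_nX|}+2\varepsilon_n^{-1}\|(1-P_n)Y\| .
\]
Lemmas \ref{occ} and \ref{ustat} therefore give
\begin{equation}\label{reta}
\E|\cU_f[r^\eta]|\le C(\eta+n^{-3/8})(1+H_n).
\end{equation}
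The formula $V^\eta(x)=\frac12\int_0^\infty(e^{-s(\eta^2+|x|^2)}-e^{-s})\frac{ds}s$ shows that $V^\eta$ is positive definite on measures of total mass zero. With $\nu=\frac1N\sum_j\delta_{X_j}-f$, we get
\[
\cU_f[v^\eta]=N\iint v^\eta\,d\nu\,d\nu-V^\eta(0)\ge\log\eta .
\]
Choosing $\eta$ small, independently of $n$ and $N$, proves the lower bound in \eqref{f2}.

\textbf{Step 3. The upper bound}. Take $\eta=1$ and put $l(X)=\int V^1(P_nX)\,d\sigma$. Since $V^1$ is $1$-Lipschitz and vanishes at $0$, we have $|v^1(X,Y)-l(X)|\le\|Y\|$ and $|l(X)|\le\|X\|$. Lemma \ref{ustat} applies to $v^1-l$. Moreover $\cU_f[l]=-\frac1N\sum_jl(X_j)$, which is controlled by \eqref{DV}. Together with \eqref{reta}, this proves the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
\textbf{Step 1. The entropy}. Proposition \ref{evol} and Lemma \ref{funct} give
\[
H_n(t)\le C(1+H_n(0))+C\int_0^tH_n(s)\,ds+o(1).
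\]
The function $H_n$ is bounded on $[0,T]$, so Gr\"onwall's lemma yields $H_n(t)\le C(1+H_n(0))+o(1)$.

By (\textbf{H1}), $|\Psi(X)-\Psi_n(P_nX)|\le M\|(1-P_n)X\|+o(1)$ uniformly in $X$. Hence $H_n(0)\to h_N$ by dominated convergence. Since $f_t^n\to f_t$ weakly, $\Ent(F_N(t)|f_t^{\otimes N})\le\liminf_nH_n(t)$. This proves \eqref{mainent}.

\textbf{Step 2. The force on one filament}. Fix $j$ and $t\le T$. Put
\[
\zeta_k=\nabla V(X_j-X_k)-\nabla\phi_t(X_j),\qquad Z=\Big\|\sum_{k\ne j}\zeta_k\Big\|_{L^{4/3}(\T)} .
\]
We first work under $f_t^{\otimes N}$, conditionally on $X_j$. The $\zeta_k$ are then independent and centered.

At each height, split $\nabla V$ at distance $N^{-1/2}$ and center both parts. As $\rho_t$ is bounded, the outer part has variance at most $C\log N$. The inner part has moment of order $\frac43$ at most $CN^{-1/3}$. The von Bahr--Esseen inequality $\E|\sum\xi_k|^{4/3}\le C\sum\E|\xi_k|^{4/3}$, valid for independent centered variables \cite{vBE}, then gives $\E Z\le C\sqrt{N\log N}$.

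By Lemma \ref{occ}, Corollary \ref{approx} and \eqref{change}, the variable $\|\zeta_k\|_{L^{4/3}}$ has bounded exponential norm. If the $X_k$ are revealed one at a time, the martingale increments of $Z$ are bounded by $\|\zeta_k\|_{L^{4/3}}+\E\|\zeta_k\|_{L^{4/3}}$, as observed by Yurinskii \cite{Yur}. Hence, for $0<\theta\le c$,
\[
\int e^{\theta Z}df_t^{\otimes N}\le\exp\big(C\theta\sqrt{N\log N}+CN\theta^2\big).
\]
We now return to the law $F_N(t)$. The variational formula for the entropy and \eqref{mainent} give
\[
\E Z\le C\sqrt{N\log N}+CN\theta+C\theta^{-1}(1+h_N).
\]
Choose $\theta=c\sqrt{(1+h_N)/(2N)}$. We find that $\xi_j=G_j-\nabla\phi_t(X_j)$ satisfies
\begin{equation}\label{xi}
\E\|\xi_j(t)\|_{L^{4/3}(\T)}\le C\delta_N,\qquad\delta_N=\Big(\frac{h_N+\log N}N\Big)^{1/2}.
\end{equation}

We need the same bound for the moment of order $\frac43$. Under $f_t^{\otimes N}$, the exponential estimate above gives
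\[
\mathbb P\big(Z/N>C\sqrt{\log N/N}+r\big)\le e^{-cN\min(r^2,r)}.
\]
Moreover $N(Z/N)^{3/2}\le\sum_k\|\zeta_k\|_{L^{3/2}}^{3/2}$, and the summands have bounded exponential norm by Lemma \ref{occ}. For large $r$ we may therefore replace $\min(r^2,r)$ by $r^{3/2}$. Let $Y=(Z/N-C\sqrt{\log N/N})_+$. We have shown that $N\min(Y^2,Y^{3/2})$ has bounded exponential norm. By \eqref{DV} and \eqref{mainent}, $\E\min(Y^2,Y^{3/2})\le C\delta_N^2$ under $F_N(t)$. Separating $Y\le1$ from $Y>1$, and using $\delta_N\le 2$, we obtain
\begin{equation}\label{xi2}
\E\|\xi_j(t)\|_{L^{4/3}(\T)}^{4/3}\le C\delta_N^{4/3}.
\end{equation}

\textbf{Step 3. The trajectories}. Solving \eqref{KMD} mode by mode gives
\[
X_j(t)-\overline X_j(t)=-\int_0^te^{-(t-s)JA}J\big(\xi_j+\nabla\phi_s(X_j)-\nabla\phi_s(\overline X_j)\big)ds .
\]
By the dual of \eqref{Zyg}, the contribution of $\xi_j$ has norm at most $C\|\xi_j\|_{L^{4/3}([0,T]\times\T)}$ in $\cH$, for every $t\le T$. Since $\nabla\phi$ is bounded and Lipschitz in $x$, Gr\"onwall's lemma gives
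\[
\sup_{t\le T}\|X_j(t)-\overline X_j(t)\|\le C\|\xi_j\|_{L^{4/3}([0,T]\times\T)} .
\]
Taking expectations and using \eqref{xi2} proves \eqref{maintraj}.
\end{proof}

\end{document}
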